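\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\kos}{/\!/}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
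\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\thick}{thick}

\begin{document}
\title{Poisson modules and thick subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the thick subcategories of perfect modules over any $\E_2$-algebra of characteristic zero with noetherian cohomology. This extends a theorem of Mathew from symmetric monoidal categories generated by the unit to monoidal ones. The proof compares an $\E_2$-algebra with the commutative algebra underlying the corresponding $\P_2$-algebra. We also show, with no finiteness assumption, that these two algebras have the same smashing localizations.
\end{abstract}
\maketitle

\section*{Introduction}

The goal of this paper is to establish a bijection
\[
\left\{\begin{array}{c}\text{thick subcategories}\\ \text{of }\Perf(A)\end{array}\right\}
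\cong
\left\{\begin{array}{c}\text{specialization-closed}\\ \text{subsets of }\Spec H^{\ev}(A)\end{array}\right\}
\]
for every $\E_2$-algebra $A$ over $\Q$ with noetherian cohomology. By Dunn--Lurie additivity, such an $A$ is an associative algebra in associative algebras. Equivalently, it is the endomorphism algebra of the unit of a monoidal dg category.

\subsection*{Quantization}

Safronov \cite{Sa} identified $\P_{n+1}$-algebras with associative algebras in $\P_n$-algebras. He conjectured that for $n\geq 2$ formality turns this identification into Dunn--Lurie additivity. Our starting point is the remaining case $n=1$, which behaves differently.

By Tamarkin's theorem \cite{Ta1}, an $\E_2$-algebra $A$ is still the same as a $\P_2$-algebra. So it has an underlying commutative dg algebra $A^c$ with the same cohomology ring. However, the map $\E_1\to\E_2$ is not formal \cite{TW}, and as an associative algebra $A$ is in general a non-trivial deformation of $A^c$. This is the mechanism by which formality quantizes Lie bialgebras \cite{Ta2}. In particular, there is no evident functor between the derived categories $\cD(A)$ and $\cD(A^c)$, and one may ask how much of the geometry of $A^c$ survives quantization.

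Both categories receive a functor from the category of operadic $A$-modules, which is the Drinfeld center of $\cD(A)$ \cite{Fra}. Our first result collects Theorems \ref{thm:vanishing} and \ref{thm:smashing}.

\begin{theorem}
Let $A$ be any $\E_2$-algebra over $\Q$.
\begin{enumerate}
\item For operadic modules $N$ and $N'$ one has $N\otimes_A N'=0$ if and only if $N\otimes_{A^c}N'=0$.
\item The posets of smashing subcategories of $\cD(A)$ and of $\cD(A^c)$ are isomorphic.
\end{enumerate}
\end{theorem}

\subsection*{Thick subcategories}

Hopkins \cite{Ho} and Neeman \cite{Ne1} classified the thick subcategories of perfect complexes over a commutative noetherian ring. Benson, Iyengar and Krause \cite{BIK} treated formal commutative dg algebras. The closest earlier result is due to Mathew \cite{Ma2}, who treated noetherian $\E_\infty$-algebras over $\Q$. His result also applies to $\E_n$-algebras for $n\geq 3$, since their underlying associative algebras are commutative \cite{FW}.

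This leaves $n=2$, where $\Perf(A)$ is monoidal but need not be braided. It is the case of Hochschild cochains and of cochains of non-cocommutative Hopf algebras. Mathew's method rests on residue fields, and an $\E_2$-algebra need not have any. For instance, the Hochschild cohomology of $\Q[x]$ contains an odd class $\partial$ with $\{\partial,x\}=1$, so the cochains admit no $\E_2$-map to an even graded field.

Our main result is Theorem \ref{thm:thick} together with Corollary \ref{cor:tensor}.

\begin{theorem}
Let $A$ be a noetherian $\E_2$-algebra over $\Q$ and let $M,M'$ be perfect $A$-modules. Then $M$ lies in the thick subcategory generated by $M'$ if and only if $\supp M\subset\supp M'$. Moreover,
\[\supp(M\otimes_A M')=\supp M\cap\supp M'.\]
\end{theorem}

Nakano, Vashaw and Yakimov \cite{NVY1,NVY2} have developed a tensor triangular geometry for monoidal categories with no braiding. The theorem computes their spectrum, in characteristic zero, for every monoidal dg category which is generated by its unit and has noetherian cohomology.

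We do not classify localizing subcategories, and we do not treat categories which the unit fails to generate. In particular, we do not settle the conjecture of \cite{NVY2} on finite tensor categories. Safronov's conjecture is neither used nor addressed.

\subsection*{The argument}

A perfect $A$-module $M$ has no classical limit, so we replace it by the operadic module that it induces. This is a compact Poisson module. It resembles a coherent $D$-module and is usually far from perfect over $A^c$. The main new step is a Nakayama lemma for such modules (Proposition \ref{prop:nakayama}), proved by counting derivatives.

Several ideas come from elsewhere. The use of the Drinfeld center to study thick ideals appears in \cite{NP} and \cite{NVY2}. That the tensor product of the center should be insensitive to quantization is suggested by the work of Etingof and Kazhdan \cite{EK}. The residue fields of Section \ref{sect:residue} are Mathew's; we repeat the construction because we need a property of its finite stages. The counting argument is in the spirit of Levi's work on nilpotent elements of differential rings \cite{Le}.

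\subsection*{Notations}

\begin{itemize}
\item All complexes are over $\Q$ and cohomologically graded. All algebras are unital. The bracket of a $\P_2$-algebra has degree $-1$.
\item $\cD(A)$ is the derived $\infty$-category of left $A$-modules and $\Perf(A)$ is its subcategory of compact objects. We write $\thick(M)$ for the thick subcategory generated by $M$.
\item A localizing subcategory is \defterm{smashing} if its inclusion has a right adjoint which preserves direct sums. This holds if it is generated by compact objects.
\item $A$ is \defterm{noetherian} if the graded ring $R=H^{\ev}(A)$ is noetherian and $H^{\mathrm{odd}}(A)$ is a finitely generated $R$-module. It is \defterm{local} if $R$ has a unique maximal homogeneous ideal $\m$.
\item $\Spec R$ is the space of homogeneous primes. For a perfect module $M$ we denote by $\supp M$ the support of the $R$-module $H^*(M)$.
\item A \defterm{cell} algebra or module is one which, without its differential, is free on a well-ordered set of generators, and in which the differential of each generator involves only smaller generators.
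\end{itemize}

\section{Operadic modules}

\subsection{Formality}

Let $\cO$ be a dg operad and $A$ a cofibrant $\cO$-algebra. An \defterm{operadic module} over $A$ is a module over the enveloping algebra of $A$. We denote the derived $\infty$-category of such modules by $\Mod^{\cO}_A$. An algebra under $A$ is an operadic module, and this forgetful functor has a left adjoint $\Free_A$. The same definitions apply to complexes with an additional $\mathbb{N}^2$-grading by weight, where $A$ has weight zero.

\begin{defn}
Let $N,N'\in\Mod^{\cO}_A$ and place them in weights $(1,0)$ and $(0,1)$. We denote by $\Bin_A(N,N')$ the weight $(1,1)$ part of $\Free_A(N\oplus N')$.
\end{defn}

A quasi-isomorphism of operads induces equivalences on algebras and on operadic modules, compatibly with the forgetful functors; see \cite[Sections 4.7 and 5]{Hi1} and \cite{BM}. So it preserves $\Free_A$ and $\Bin_A$.

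The operads $C_*(\E_2;\Q)$ and $\P_2$, arity zero included, are connected by a zig-zag of quasi-isomorphisms inducing the identity on homology; see \cite{Ta1} and \cite[Chapter 14]{Fre}. We fix such a zig-zag. An $\E_2$-algebra $A$ then determines a $\P_2$-algebra, whose underlying commutative algebra is our $A^c$. The two algebras have the same category of operadic modules, which we denote by $\cZ(A)$. There are two forgetful functors
\[\cD(A)\xleftarrow{\ F\ }\cZ(A)\xrightarrow{\ F^c\ }\cD(A^c).\]
They give the same underlying complex and the same action of $H^*(A)$ on its cohomology.

\subsection{$\E_2$-modules}

By \cite{Hi2}, the category $\cZ(A)$ agrees with Lurie's category of $\E_2$-modules. We use the following results of \cite{HA}.

\begin{itemize}
\item $\cZ(A)$ is a presentable $\E_2$-monoidal $\infty$-category with unit $A$, and restriction of scalars is lax $\E_2$-monoidal. The $\E_2$-algebras in $\cZ(A)$ are the $\E_2$-algebras under $A$ (Sections 3.3.3 and 3.4, in particular Corollary 3.4.1.7 and Theorem 3.4.4.2).
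\item The forgetful functor from $\cZ(A)$ to $A$-bimodules is monoidal for the product $\otimes_A$ (Theorem 5.1.3.2).
\item The assignment $A\mapsto\cD(A)$ identifies $\E_2$-rings with those presentably monoidal stable $\infty$-categories whose unit is a compact generator (Propositions 7.1.2.6 and 7.1.2.7).
\end{itemize}

The functor $F$ is conservative and preserves limits and colimits. So it has a left adjoint $\Ind$, which preserves compact objects.

\begin{lm}\label{lm:wang}
There is an automorphism $\mu$ of $N\otimes_A N'$ and a cofiber sequence
\[N\otimes_A N'\xrightarrow{\,1-\mu\,}N\otimes_A N'\longrightarrow\Bin_A(N,N'),\]
both natural in the triple $(A,N,N')$. The second map is given by multiplication.
\end{lm}
\begin{proof}
The functor $\Free_A$ is the free $\E_2$-algebra functor of the $\E_2$-monoidal category $\cZ(A)$. By the formula for free algebras \cite[Proposition 3.1.3.13]{HA}, $\Bin_A(N,N')$ is the colimit of the local system of tensor products of $N$ and $N'$ over $\E_2(2)\simeq S^1$. Its fiber is $N\otimes_A N'$, and we let $\mu$ be its monodromy.
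\end{proof}

\begin{lm}\label{lm:localization}
Let $\cS\subset\cD(A)$ be a smashing subcategory.
\begin{enumerate}
\item The localization away from $\cS$ is $L\otimes_A-$ for a morphism of $\E_2$-algebras $A\to L$. An inclusion $\cS\subset\cS'$ induces a morphism of $\E_2$-algebras $L\to L'$ under $A$.
\item If $M\in\cS$, then $L\otimes_A\Ind M=0$.
\item If $\cS$ is generated by a compact object $M$, then $\fib(A\to L)$ lies in the localizing subcategory of $\cZ(A)$ generated by $\Ind M$.
\end{enumerate}
\end{lm}
\begin{proof}
Since the unit generates $\cD(A)$, every localizing subcategory is a two-sided ideal. So $\cD(A)/\cS$ is monoidal and the quotient functor is monoidal \cite[Proposition 2.2.1.9]{HA}. The unit of the quotient is a generator, and it is compact because $\cS$ is smashing. This proves (1).

Let $N=\Ind M$. The underlying module of $L\otimes_A N\in\cZ(A)$ is right orthogonal to $\cS$. By adjunction, the map $N\to L\otimes_A N$ is null. It also becomes an equivalence after localization, which proves (2).

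Let $Y=\fib(A\to L)$. Choose a cofiber sequence $Y'\to Y\to Y''$ with $Y'$ in the localizing subcategory generated by $N$ and $Y''$ right orthogonal to $N$. By (2) we have $FY'\in\cS$, so $FY''\in\cS$. But $FY''$ is right orthogonal to $M$. Hence $Y''=0$.
\end{proof}

\subsection{Poisson modules}

Every $\P_2$-algebra is quasi-isomorphic to a cell algebra $Q$. Its enveloping algebra $U$ is generated by $Q$ and the operators $H_a=\{a,-\}$ for $a\in Q$, and one has $[H_a,b]=\{a,b\}$. The tensor product over $Q$ of two $U$-modules is a $U$-module, on which $H_a$ acts by the Leibniz rule. Every object of $\Mod^{\P_2}_Q$ is represented by a cell $U$-module, and the compact objects are the retracts of finite cell modules.

\begin{lm}\label{lm:poisson}
Let $N$ and $N'$ be cell $U$-modules.
\begin{enumerate}
\item $N$ is a cell module over the commutative algebra $Q$.
\item The product and the bracket give an exact sequence of complexes
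\[0\to N\otimes_Q N'\to\Bin_Q(N,N')\to(N\otimes_Q N')[1]\to 0.\]
\item Its connecting homomorphism is locally nilpotent on $H^*(N\otimes_Q N')$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $V$, $W$ and $W'$ be the generators of $Q$, $N$ and $N'$. Order their union so that $V$ comes first. Then $\Free_Q(N\oplus N')$ is a cell Poisson algebra on $V\sqcup W\sqcup W'$. Without its differential, it is the symmetric algebra on the shifted free Lie algebra.

By Lazard elimination \cite[Theorem 0.6]{Re}, this Lie algebra is the semidirect product of $\Lie(V)$ and the free Lie algebra on the words
\[H_{v_1}\cdots H_{v_b}w_0,\qquad v_i\in V,\quad w_0\in W\sqcup W'.\]
So $N$ has a $Q$-basis consisting of the words $w$ that end in $W$, and $N'$ has one consisting of the words $w'$ that end in $W'$. Likewise, $\Bin_Q(N,N')$ has a $Q$-basis consisting of the elements $ww'$ and $\{w,w'\}$. By the Leibniz rule, the bracket $\{n,n'\}$ is $Q$-bilinear modulo products. This proves (2).

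All these spaces are graded by the finite multiset of generators occurring in a monomial. Order such multisets by comparing their largest elements first; this is a well-ordering. The differential replaces a generator by finitely many smaller ones, so it strictly decreases the multiset. This proves (1).

Finally, the sequence in (2) has a graded splitting $\sigma$ which preserves multisets. The connecting homomorphism is induced by the chain map $[d,\sigma]$. This map strictly decreases multisets, so it is locally nilpotent.
\end{proof}

\section{Tensor products and localizations}

\subsection{Vanishing of tensor products}

We now compare the two descriptions of $\Bin_A$.

\begin{thm}\label{thm:vanishing}
Let $A$ be an $\E_2$-algebra and $N,N'\in\cZ(A)$. Then
\[N\otimes_A N'=0\iff\Bin_A(N,N')=0\iff N\otimes_{A^c}N'=0.\]
\end{thm}
\begin{proof}
If an endomorphism of a complex is locally nilpotent on cohomology, then its cone is acyclic if and only if the complex is. So the second equivalence follows from Lemma \ref{lm:poisson}. The first will follow from Lemma \ref{lm:wang} once we show that $1-\mu$ is locally nilpotent on cohomology.

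Triples $(A,N,N')$ are algebras over a three-colored operad. Suppose first that the triple is free. Its cohomology is then a free Poisson triple with zero differential. By Lemma \ref{lm:poisson}, $H^*(N)$ is free over $H^*(A)$, so that
\[H^*(N\otimes_A N')=H^*(N)\otimes_{H^*(A)}H^*(N').\]
By the same lemma, multiplication embeds this space into $H^*(\Bin_A(N,N'))$. Lemma \ref{lm:wang} then shows that $1-\mu$ is zero on cohomology.

A general triple is the geometric realization of a simplicial object consisting of free triples. The two-sided bar construction commutes with geometric realizations. So $N\otimes_A N'$ has an exhaustive skeletal filtration indexed by $\mathbb{N}$, and $1-\mu$ is zero on the cohomology of each graded piece. Hence it is locally nilpotent on $H^*(N\otimes_A N')$.
\end{proof}

\subsection{Smashing subcategories}

Recall that a morphism of associative algebras $A\to L$ is a \defterm{homological epimorphism} if $L\otimes_A L\to L$ is an equivalence. Equivalently, $\fib(A\to L)\otimes_A L=0$.

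\begin{thm}\label{thm:smashing}
A morphism of $\E_2$-algebras $A\to L$ is a homological epimorphism if and only if $A^c\to L^c$ is. The posets of smashing subcategories of $\cD(A)$ and $\cD(A^c)$ are isomorphic.
\end{thm}
\begin{proof}
The first claim is a special case of Theorem \ref{thm:vanishing}.

Call a cofiber sequence $\Gamma\to A\to L$ in $\cZ(A)$ idempotent if $\Gamma\otimes_{A^c}L=0$. By Theorem \ref{thm:vanishing}, this is equivalent to each of the conditions $\Gamma\otimes_A L=0$ and $L\otimes_A\Gamma=0$. Such a sequence therefore defines smashing subcategories
\[\cS=\ker(L\otimes_A-)\subset\cD(A),\qquad\cS^c=\ker(L\otimes_{A^c}-)\subset\cD(A^c),\]
generated by $F\Gamma$ and $F^c\Gamma$ respectively. For two such sequences, Theorem \ref{thm:vanishing} gives
\[\cS_1\subset\cS_2\iff L_2\otimes_A\Gamma_1=0\iff L_2\otimes_{A^c}\Gamma_1=0\iff\cS_1^c\subset\cS_2^c.\]
It remains to show that every smashing subcategory on either side arises in this way. For $\cD(A)$ this is Lemma \ref{lm:localization}(1).

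Represent the $\P_2$-algebra of $A$ by a cell algebra $Q$, and let $\cS^c\subset\cD(Q)$ be smashing. It is a tensor ideal and is generated by a single cell module $\Gamma_0$. Filter $U$ by the number of factors $H_a$. The left and right actions of $Q$ agree on each graded piece, so $U\otimes_Q\Gamma_0$ lies in $\cS^c$ as a $Q$-module.

Choose a cofiber sequence $\Gamma\to Q\to L$ of $U$-modules with $\Gamma$ in the localizing subcategory generated by $U\otimes_Q\Gamma_0$ and $L$ right orthogonal to it. Then $F^c\Gamma\in\cS^c$, and $F^cL$ is right orthogonal to $\cS^c$. So this sequence lifts the localization sequence of $\cS^c$, and in particular it is idempotent.
\end{proof}

\section{Thick subcategories}

\subsection{Residue fields}
\label{sect:residue}

In this subsection all algebras are commutative dg algebras. If $x$ is a cocycle of $B$, we write $B\kos x$ for the algebra obtained by adjoining a free variable with differential $x$.

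Following \cite[Section 3.3]{Ma1}, a $C$-algebra $B$ is \defterm{descendable} if, for $I=\fib(C\to B)$, the map $I^{\otimes_C p}\to C$ is null for some $p$. Equivalently, the thick tensor ideal generated by $B$ contains $C$. In that case $B\otimes_C-$ is conservative and $C$ is the totalization of the Amitsur complex of $B$. Descendable maps are stable under composition and base change. If a composite $C\to B\to B'$ is descendable, then so is $C\to B$.

The map $B\to B\kos x$ is descendable in the following two cases.
\begin{itemize}
\item The class $x$ is even and nilpotent. Here $I\to B$ is multiplication by $x$.
\item The class $x$ is odd. Here the map is a base change of $\Lambda[x]\to\Q$, and $\Lambda[x]$ is an extension of two shifts of $\Q$.
\end{itemize}

\begin{lm}\label{lm:idempotents}
Let $x_1,\dots,x_n$ be even nilpotent classes of $B$ and $B'=B\kos(x_1,\dots,x_n)$. Then every idempotent $e\in H^0(B')$ lifts to an idempotent of $H^0(B)$.
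\end{lm}
\begin{proof}
The algebra $B'\otimes_B B'$ is an exterior algebra over $B'$ on $n$ odd generators. So the kernel of the multiplication map is nilpotent on cohomology, and the idempotents $e\otimes 1$ and $1\otimes e$ coincide. Thus $e$ gives a decomposition $B'\simeq B_1\times B_2$ with $B_1\otimes_B B_2=0$. The Amitsur complex of $B'$ is then the product of those of $B_1$ and $B_2$. Taking totalizations, we obtain the required decomposition of $B$.
\end{proof}

\begin{defn}
A cell $C$-algebra is \defterm{tame} if each of its finite cell subalgebras is descendable over $C$.
\end{defn}

Let $\kappa$ be a tame $C$-algebra. Any coboundary involves only finitely many generators, so we have the following two properties.
\begin{itemize}
\item[(T1)] If a map from a finite cell $C$-module to $C$ becomes null over $\kappa$, then it becomes null over a descendable $C$-algebra.
\item[(T2)] If $L$ is a $C$-algebra and $L\otimes_C\kappa=0$, then $L=0$.
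\end{itemize}

The next statement is essentially contained in \cite{Ma2}.

\begin{prop}\label{prop:residue}
Let $Q$ be a noetherian local algebra, let $x_1,\dots,x_n$ be homogeneous generators of $\m$, and let $C=Q\kos(x_1,\dots,x_n)$. Then there is a tame $C$-algebra $\kappa$ whose cohomology is a graded field concentrated in even degrees.
\end{prop}
\begin{proof}
Write $R=H^{\ev}(Q)$. By Nakayama's lemma $H^*(C)$ is nonzero. It is finitely generated over $R$ and killed by $\m$, so it has finite length.

\emph{Step 1: $H^0(C)$ has no idempotents other than $0$ and $1$.} Let $C_a=Q\kos(x_1^a,\dots,x_n^a)$. These algebras form a tower ending in $C_1=C$. The map $C_a\to C$ factors through $C_a\kos(x_1,\dots,x_n)$, of which $C$ is a retract. By Lemma \ref{lm:idempotents}, an idempotent $e\in H^0(C)$ lies in the image of $H^0(C_a)$ for every $a$.

Filter $C_a$ by exterior degree. The graded pieces of $H^*(C_a)$ are subquotients of the Koszul homology groups $H_i(x_1^a,\dots,x_n^a;H^*(Q))$. For $i>0$ these groups form pro-zero systems, since $R$ is noetherian \cite[Expos\'e II]{SGA2}. So for large $a$ the image of $H^*(C_a)\to H^*(C)$ equals the image of $H^*(Q)$. Thus $e$ comes from the graded field $R/\m$, and it is $0$ or $1$.

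\emph{Step 2: killing even classes.} Let $B$ be a finite cell $C$-algebra with generators of odd degree and with nonzero cohomology. We claim that $B$ is descendable and that each even homogeneous class of $B$ is nilpotent or invertible. Since $H^*(B)$ has finite length over $R$, Fitting's lemma reduces the second claim to the absence of non-trivial idempotents.

We use induction on the number of generators, starting from Step 1. Write $B=B'\kos x$. The class $x$ is not invertible, since $B\neq 0$. So it is nilpotent, and the claim follows from Lemma \ref{lm:idempotents}.

Now put $B_0=C$ and obtain $B_{i+1}$ from $B_i$ by attaching a cell along every nilpotent even homogeneous class. A finite subalgebra of $B_{i+1}$ is contained in one obtained from a finite subalgebra of $B_i$ by killing finitely many nilpotent classes. By induction it has nonzero cohomology. Hence the union $B_\infty$ is tame, and $H^{\ev}(B_\infty)$ is a graded field.

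\emph{Step 3: killing odd classes.} Suppose $B$ is tame, $H^{\ev}(B)$ is a graded field and $\theta$ is a nonzero odd class. Then $B'=B\kos\theta=B[s]$ is tame. The derivation $\partial=\partial/\partial s$ is a surjective, locally nilpotent chain map of even degree with kernel $B$. The connecting homomorphism of the associated long exact sequence sends $1$ to $\pm\theta$.

Suppose $\partial$ is nonzero on $H^{\ev}(B')$. Then there is an even class $w$ with $\partial w\neq 0$ and $\partial^2w=0$. So $\partial w$ comes from a unit $u$ of $H^{\ev}(B)$, and $\partial(u^{-1}w)=1$. This contradicts $\theta\neq 0$. Therefore $H^{\ev}(B)\to H^{\ev}(B')$ is surjective, and $H^{\ev}(B')$ is again a graded field.

Starting from $B_\infty$, well-order its odd classes and kill each one in turn if it is still nonzero. Repeat this procedure countably many times, and let $\kappa$ be the union.
\end{proof}

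\subsection{A Nakayama lemma for Poisson modules}

In this subsection $Q$ is a cell $\P_2$-algebra with enveloping algebra $U$. Unmarked tensor products are over the commutative algebra $Q$.

\begin{prop}\label{prop:nakayama}
Let $C$ be a commutative $Q$-algebra and $\kappa$ a tame $C$-algebra. Let $f\colon\Gamma\to Q$ be a morphism of cell $U$-modules or, more generally, a morphism from a cell $U$-module to $Q$, and suppose that $\kappa\otimes f$ is null as a map of $\kappa$-modules. If $N$ is a compact $U$-module and $f\otimes 1\colon\Gamma\otimes N\to N$ is an equivalence, then $C\otimes N=0$.
\end{prop}
\begin{proof}
The module $N$ is a retract of a finite cell module $N'$. The inverse of $f\otimes 1$ gives a $U$-linear chain map
\[s\colon N'\to\Gamma\otimes N'\]
such that $e=(f\otimes 1)s$ is homotopic to the idempotent with image $N$. It is enough to show that $e$ acts locally nilpotently on $H^*(C\otimes N')$. Fix a cocycle $z\in C\otimes N'$.

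\emph{Step 1: orders of derivatives.} Let $n_1,\dots,n_l$ be the generators of $N'$. Given finite sets of homogeneous elements $S\subset Q$ and $G\subset\Gamma$, let $N'_a$ be the $Q$-span of the elements
\[H_{y_1}\cdots H_{y_b}n_i,\qquad b\leq a,\quad y_1,\dots,y_b\in S.\]
Define $\Gamma_a$ in the same way, with the elements of $G$ in place of the $n_i$. These are finitely generated graded $Q$-submodules, and $H_y$ raises the index by at most one for $y\in S$. Below, a tensor product of such submodules denotes its image in the ambient tensor product.

Choose $S$, $G$ and $j\geq 1$ so that $z\in C\otimes N'_j$ and $s(n_i)\in\Gamma_0\otimes N'_j$ for all $i$. Since $s$ is $U$-linear, the Leibniz rule gives
\[s(N'_b)\subset\sum_{a+c\leq b+j}\Gamma_a\otimes N'_c.\]
Define $s_r\colon N'\to\Gamma^{\otimes r}\otimes N'$ by applying $s$ to the last factor $r$ times. Then $e^r=(f^{\otimes r}\otimes 1)s_r$. By induction on $r$, the element $s_r(z)$ is a sum of elements of
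\[C\otimes\Gamma_{a_1}\otimes\cdots\otimes\Gamma_{a_r}\otimes N'_c\]
with $a_1+\dots+a_r+c\leq j(r+1)$ and
\begin{equation}\label{eq:orders}
a_1+\dots+a_q\leq j(q+1)\qquad\text{for all }q\leq r.
\end{equation}

\emph{Step 2: a descendable algebra.} By Lemma \ref{lm:poisson}(1), $\Gamma$ is a cell $Q$-module. So $\Gamma_{2j}$ is contained in a finite cell $Q$-submodule $\Gamma'\subset\Gamma$ spanned by basis elements. By (T1), the restriction of $f$ to $\Gamma'$ becomes null over a descendable $C$-algebra $B$. Put $I=\fib(C\to B)$ and choose $p$ such that $I^{\otimes_C p}\to C$ is null.

For $q\geq 1$ let
\[Y(q)=\ker\bigl(\Gamma^{\otimes q}\to(\Gamma/\Gamma')^{\otimes q}\bigr).\]
This is the cell submodule spanned by the basis tensors with at least one factor in $\Gamma'$. Over $B$, the map $f$ factors up to homotopy through $\Gamma/\Gamma'$. So the restriction of $f^{\otimes q}$ to $Y(q)$ is null over $B$. Hence the induced map $C\otimes Y(q)\to C$ lifts to $I$ in $\cD(C)$, for every $q$.

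Now put $r=2^p-1$ and
\[Y=Y(1)\otimes Y(2)\otimes Y(4)\otimes\cdots\otimes Y(2^{p-1})\subset\Gamma^{\otimes r}.\]
The map $C\otimes Y\to C$ induced by $f^{\otimes r}$ factors through $I^{\otimes_C p}$, so it is null.

\emph{Step 3: the count.} The $i$-th tensor factor of $Y$ occupies the positions $2^{i-1},\dots,2^i-1$. There are $2^{i-1}$ of them, and by \eqref{eq:orders} the corresponding indices $a_q$ have sum at most $j2^i$. So at least one of these indices is at most $2j$.

It follows that the cocycle $s_r(z)$ lies in the subcomplex $C\otimes Y\otimes N'$. By Step 2, $e^r(z)=(f^{\otimes r}\otimes 1)s_r(z)$ is a coboundary.
\end{proof}

\subsection{The classification}

Let $A$ be a noetherian $\E_2$-algebra and $R=H^{\ev}(A)$. The ring $R$ acts on $\cD(A)$ by natural transformations. Given homogeneous elements $x_1,\dots,x_n\in R$, let $K(x_1,\dots,x_n)$ be the tensor product of the cones of $x_i\colon A\to A$. For a perfect module $M$, Nakayama's lemma gives
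\begin{equation}\label{eq:koszul}
\supp(K(x_1,\dots,x_n)\otimes_A M)=V(x_1,\dots,x_n)\cap\supp M.
\end{equation}

We will use a simple observation in both $\cD(A)$ and $\cD(A^c)$. If a nonzero module has $(x_1,\dots,x_n)$-power torsion cohomology, then the iterated cone of the $x_i$ on it is nonzero. Indeed, the cone of a locally nilpotent endomorphism of a nonzero complex is nonzero, and here it again has torsion cohomology.

We also use that a compact object of the localizing subcategory generated by a compact object $M$ lies in $\thick(M)$ \cite{Ne2}.

\begin{prop}\label{prop:local}
Suppose $A$ is noetherian and local. Let $x_1,\dots,x_n$ generate $\m$ and let $K=K(x_1,\dots,x_n)$. Then $K\in\thick(M)$ for every nonzero perfect module $M$.
\end{prop}
\begin{proof}
By \eqref{eq:koszul} we may replace $M$ by $K\otimes_A M$, and so assume that $M\in\thick(K)$. Lemma \ref{lm:localization} gives morphisms of $\E_2$-algebras
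\[A\longrightarrow L\longrightarrow L',\]
where $L$ and $L'$ are the localizations away from $M$ and $K$ respectively. Consider the operadic modules
\[\Gamma=\fib(A\to L),\qquad X=\fib(L\to L').\]
Both $F\Gamma$ and $FX$ lie in the localizing subcategory generated by $K$. So $\Gamma$ and $X$ have $\m$-power torsion cohomology. We have $\Gamma\neq 0$ because $M\neq 0$. It suffices to prove that $X=0$, since then $M$ and $K$ generate the same localizing subcategory.

Represent the $\P_2$-algebra of $A$ by a cell algebra $Q$, and let $C\to\kappa$ be as in Proposition \ref{prop:residue}. We claim that $C\otimes_Q L^c=0$.

Suppose not. By (T2), $\kappa\otimes_Q L^c$ is a nonzero algebra over $\kappa$. Since $H^*(\kappa)$ is a graded field, the unit of this algebra is a split injection of $\kappa$-modules. So the map $f\colon\Gamma\to Q$ becomes null over $\kappa$.

The object $N=\Ind M$ is compact in $\cZ(A)$, and $L\otimes_A N=0$ by Lemma \ref{lm:localization}(2). By Theorem \ref{thm:vanishing} we get $L^c\otimes_Q N=0$. In other words, $\Gamma\otimes_Q N\to N$ is an equivalence. Proposition \ref{prop:nakayama} now gives $C\otimes_Q N=0$, and Lemma \ref{lm:localization}(3) gives $C\otimes_Q\Gamma=0$. This is impossible, since $\Gamma$ is nonzero and has torsion cohomology.

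So $C\otimes_Q L^c=0$. As $(L')^c$ is an algebra over $L^c$, we also have $C\otimes_Q(L')^c=0$. Hence $C\otimes_Q X=0$. Since $X$ has torsion cohomology, $X=0$.
\end{proof}

\begin{thm}\label{thm:thick}
Let $A$ be a noetherian $\E_2$-algebra over $\Q$ and $M,M'\in\Perf(A)$. Then $M\in\thick(M')$ if and only if $\supp M\subset\supp M'$. Taking supports gives an isomorphism between the lattice of thick subcategories of $\Perf(A)$ and the lattice of specialization-closed subsets of $\Spec H^{\ev}(A)$.
\end{thm}
\begin{proof}
The condition on supports is clearly necessary. Assume that it holds, and let $L$ be the localization away from $M'$. We must show that $X=L\otimes_A M$ is zero.

Suppose not, and choose a prime $\p$ which is minimal among those with $H^*(X)_{\p}\neq 0$. Then $H^*(X)_{\p}$ is $\p$-power torsion. If $\p\notin\supp M$, then some homogeneous element outside $\p$ acts by zero on $M$ and hence on $X$. So $\p\in\supp M\subset\supp M'$.

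Let $A_{\p}$ be the localization of $A$ away from the cones of the homogeneous elements outside $\p$. By Lemma \ref{lm:localization} it is an $\E_2$-algebra. Its cohomology is $H^*(A)_{\p}$, so it is noetherian and local. The module $M'_{\p}$ is nonzero and perfect, and
\[\Hom^*_{A_{\p}}(M'_{\p},X_{\p})=\Hom^*_A(M',X)_{\p}=0.\]
Proposition \ref{prop:local} therefore gives $\Hom^*_{A_{\p}}(K,X_{\p})=0$, where $K$ is the Koszul object on generators of $\p$. Up to a shift, this is the cohomology of the iterated cone of these generators on $X_{\p}$. Since $X_{\p}$ is nonzero and has torsion cohomology, we have a contradiction.

For the last assertion, note that by \eqref{eq:koszul} every closed subset is a support. Moreover, a closed subset has finitely many generic points. So if it is contained in a union of supports of perfect modules, then it is contained in the support of a finite direct sum of them.
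\end{proof}

\begin{cor}\label{cor:tensor}
For $A$ noetherian and $M,M'\in\Perf(A)$ one has
\[\supp(M\otimes_A M')=\supp M\cap\supp M'.\]
In particular, $M\otimes_A M'$ and $M'\otimes_A M$ generate the same thick subcategory.
\end{cor}
\begin{proof}
Choose a Koszul object $K$ with the same support as $M$. By Theorem \ref{thm:thick}, $\thick(M)=\thick(K)$. So $M\otimes_A M'$ and $K\otimes_A M'$ generate the same thick subcategory, and the claim follows from \eqref{eq:koszul}.
\end{proof}

\subsection{Examples}

In any idempotent complete $\Q$-linear monoidal stable $\infty$-category, the endomorphisms of the unit form an $\E_2$-algebra $A$, and the unit generates a copy of $\Perf(A)$. Theorem \ref{thm:thick} applies as soon as $H^*(A)$ is noetherian.

\begin{example}
Let $\Lambda$ be a dg algebra over a field of characteristic zero with noetherian Hochschild cohomology. Consider the bimodules built from the diagonal bimodule by shifts, cones and retracts. Their thick subcategories are classified by the specialization-closed subsets of $\Spec HH^{\ev}(\Lambda)$.
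\end{example}

\begin{example}
Let $H$ be a dg Hopf algebra over a field $k$ of characteristic zero, not necessarily cocommutative, and suppose that $\mathrm{Ext}^*_H(k,k)$ is noetherian. Then cohomological support classifies the thick subcategories of $\thick(k)\subset\cD(H)$, and it takes tensor products to intersections there.
\end{example}

\begin{example}
Let $W$ be an isolated hypersurface singularity over $\mathbb{C}$. The $2$-periodic Hochschild cohomology of its category of matrix factorizations is the Jacobian ring of $W$ \cite{Dy}, which is artinian and local. So the diagonal factorization of $W(x)-W(y)$ generates a category with no proper nonzero thick subcategories. This agrees with Takahashi's classification for hypersurfaces \cite{Tak}.
\end{example}

\end{document}
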